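\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cb}{\mathsf{d}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\title{\bf The S-matrix as a Complete Invariant of\\ Twisted Noncommutative Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the massive quartic scalar theories built from two arbitrary Drinfeld twists of the Poincar\'e algebra, in three or more dimensions and to all orders in the deformation parameter. Twists which differ by a gauge transformation, a Poincar\'e transformation or the reversal of the product give the same amplitudes, graph by graph, up to a change of basis of the one-particle states. Our main result is the converse: if the tree level two-particle amplitudes are related by any linear redefinition of the one-particle states, the twists differ only in this way. The equality of the Moyal and Wick-Voros S-matrices is thus an instance of a necessary and sufficient criterion, which also covers position dependent and nonabelian twists. We find that only trivial twists give the commutative S-matrix, and that equivalent star products can give inequivalent S-matrices.
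\end{abstract}

\section{Introduction}

Arguments combining gravity with quantum mechanics suggest that spacetime coordinates cease to commute at very small scales~\cite{DFR}. In field theory this is usually modelled by a $\star$ product, and a large supply of such products comes from the Drinfeld twists~\cite{Drinfeld83} of the Poincar\'e algebra. They give commutators
\begin{equation}
x^\mu\star x^\nu-x^\nu\star x^\mu=\ii h\,\theta^{\mu\nu}(x)+O(h^2),
\end{equation}
where $h$ is the deformation parameter and $\theta^{\mu\nu}$ may have constant, linear and quadratic terms. A twist contains more data than these commutators, and one would like to know exactly which part of it is visible in scattering.

Galluccio, Lizzi and Vitale~\cite{GLV} posed this question for the Moyal and Wick-Voros products in $2+1$ dimensions. They showed at one loop that, once the asymptotic states are properly normalized, the two quartic theories have the same two-particle S-matrix, and that it is not the commutative one. The comparison was extended to general translation invariant products in~\cite{GLV2,TV}. Varshovi~\cite{Varshovi1,Varshovi2} proved that cohomologous translation invariant products give the same S-matrix to all orders. He also obtained a converse within that class, whose hypothesis is the equality of all \emph{off shell} Green's functions up to functions of the momenta on the legs. For twists involving Lorentz generators, Meier and van Tongeren~\cite{MvT} proved a planar equivalence theorem, and Borsato and Meier~\cite{BM} observed that gauge equivalent twists are related by a field redefinition. Outside the translation invariant class, therefore, what is known is a sufficient condition for two theories to agree. To our knowledge no necessary and sufficient one has been given.

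There are reasons to suspect that the S-matrix forgets a good deal. It is defined only on shell, where the enveloping algebra does not act faithfully. Bose symmetry cancels the term of first order in $\theta$. Moreover, the lesson of~\cite{GLV} is that the one-particle states must be adjusted before amplitudes are compared. For a general twist this adjustment is no longer a function of the momentum, and it might conceal a real difference between two twists.

We will see that this never happens. Two twists have the same S-matrix, up to a linear redefinition of the one-particle states, \emph{if and only if} they are related by a gauge transformation, a Poincar\'e transformation and possibly the reversal of the order of the factors. The tree level amplitude for two particles going into two already decides the matter. The ``if'' part is a short extension of~\cite{Varshovi1,MvT,BM}. The ``only if'' part is the main new result. Its proof joins the order by order cohomological method of Drinfeld~\cite{Drinfeld90} with a variant of the kinematical argument of Coleman and Mandula~\cite{CM}.

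We work in $D\geq3$ spacetime dimensions, with mass $m>0$, and with formal power series in $h$, which is the setting in which general twists are defined. The twists need not be abelian, real or unimodular. We use the ordinary Feynman rules of the deformed action. The quantization with twisted oscillators, for which an inequivalence was reported in~\cite{BIMM}, is a different prescription and is not considered.

Section~\ref{se:products} introduces the products, and Section~\ref{se:free} the free theory and its normalization. In Section~\ref{se:green} we compare Green's functions at any number of loops. Section~\ref{se:states} deals with the asymptotic states, and Section~\ref{se:compare} with the first order at which two twists differ. These ingredients are put together in Section~\ref{se:smatrix}, where the theorem is stated in full and applied. The conclusions follow.

\section{The Twisted Products}\label{se:products}

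Let $\pp$ be the complexified Poincar\'e algebra, spanned by $\del_\mu$ and $M_{\mu\nu}=x_\mu\del_\nu-x_\nu\del_\mu$, and let $U$ be its enveloping algebra. We denote the coproduct by $\Delta$ and the counit by $\epsilon$. The antipode is written $X\mapsto X^t$, since it is the transposition under the integral. Test functions will have smooth Fourier transforms of compact support. For $A\in U\otimes U$ we use the notation $A_{1,2}=A\otimes1$, $A_{12,3}=(\Delta\otimes{\rm id})A$, and so on.

It is convenient to work with $J=\mathcal F^{-1}$, the inverse of the element $\mathcal F$ of~\cite{GLV}, and to call $J$ the twist. It is an element of $1+h(U\otimes U)[[h]]$ such that
\begin{equation}
J_{12,3}J_{1,2}=J_{1,23}J_{2,3},\qquad (\epsilon\otimes{\rm id})J=({\rm id}\otimes\epsilon)J=1. \label{cocycle}
\end{equation}
With $m_0$ the pointwise product, $f_1\star f_2=m_0J(f_1\otimes f_2)$ is associative, and
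\begin{equation}
f_1\star f_2\star f_3\star f_4=m_0J_{(4)}(f_1\otimes\cdots\otimes f_4),\qquad
J_{(4)}=J_{123,4}J_{12,3}J_{1,2}. \label{J4}
\end{equation}
Setting $\del_\pm=(\del_1\mp\ii\del_2)/\sqrt2$, the Moyal and Wick-Voros twists are
\begin{equation}
J_M=\e^{\frac{h\theta}2(\del_+\otimes\del_--\del_-\otimes\del_+)},\qquad
J_V=\e^{h\theta\,\del_+\otimes\del_-}.
\end{equation}

Three operations produce new twists from a given one. The first is the exchange of the two tensor factors, $J\mapsto J^\op$, which reverses the product. The second is a \emph{gauge transformation} by $v\in1+hU[[h]]$ with $\epsilon(v)=1$:
\begin{equation}
J^v=\Delta(v)^{-1}J\,(v\otimes v),\qquad
(J^v)_{(4)}=\Delta^{(4)}(v)^{-1}J_{(4)}\,v^{\otimes4}. \label{gauge}
\end{equation}
Here $\Delta^{(4)}:U\to U^{\otimes4}$ is the iterated coproduct. For example $J_V=J_M^v$ with $v=\e^{-h\theta\nabla^2/4}$, where $\nabla^2=2\del_+\del_-$.

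The third is a Poincar\'e transformation $\gamma:x\mapsto\Lambda x+y$, acting by the same formulas with $\Delta(\gamma)=\gamma\otimes\gamma$ and $\gamma^t=\gamma^{-1}$. We take $\Lambda$ real and orthochronous. Since our twists are complex we allow complex $y$, which acts on Fourier transforms by an exponential factor. Let $\mathcal G$ be the group of products of a Poincar\'e transformation and a gauge transformation. We have $(J^v)^{v'}=J^{vv'}$ and $(J^v)^\op=(J^\op)^v$. We will say that $J$ and $J'$ are \emph{congruent} if
\begin{equation}
J'=J^v\quad\text{or}\quad J'=(J^\op)^v\qquad\text{for some }v\in\mathcal G. \label{congruent}
\end{equation}

We will need a way to pick out leading terms. An element of $U^{\otimes e}$ has \emph{degree} at most $\ell$ if it is a sum of monomials containing at most $\ell$ generators $M_{\mu\nu}$ and any number of translations. The commutator of elements of degrees $\ell_1$ and $\ell_2$ has degree less than $\ell_1+\ell_2$. A nonzero antisymmetric tensor $s\in\Lambda^2\pp\subset U\otimes U$ has degree $0$, $1$ or $2$, and we call $\bar s$ its homogeneous part of highest degree.

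To $s=s^{ab}X_a\otimes X_b\in\Lambda^2\pp$ we associate the bivector field
\begin{equation}
\theta_s(x)(k,q)=s^{ab}\,(X_a(x)\cdot k)\,(X_b(x)\cdot q).
\end{equation}
The part of $s$ of degree $\ell$ gives the part of $\theta_s$ of degree $\ell$ in $x$. Let us check that
\begin{equation}
\theta_s=0\quad\Longrightarrow\quad s=0. \label{injective}
\end{equation}
In degree zero this is obvious. In degree one $s=c^{\mu\nu\rho}(x_\mu\del_\nu)\wedge\del_\rho$, with $c$ antisymmetric in $\mu\nu$. If $\theta_s=0$ then $c$ is also symmetric in $\nu\rho$, and such a tensor vanishes. In degree two $s=c^{\mu\nu\rho\sigma}(x_\mu\del_\nu)\otimes(x_\rho\del_\sigma)$, with $c$ antisymmetric in each pair and odd under the exchange of the pairs. If $\theta_s=0$ then $c$ is antisymmetric in $\mu\rho$ as well, hence totally antisymmetric. It is then even under the exchange of the pairs, and so it vanishes.

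\section{Free Field Theory and Normalization}\label{se:free}

The action we consider is
\begin{equation}
S_J=-\frac12\int\dd^Dx\,\varphi\star(\Box+m^2)\varphi-\frac g{4!}\int\dd^Dx\,\varphi\star\varphi\star\varphi\star\varphi .
\end{equation}
For $J_M$ and $J_V$ the free part is that of~\cite{GLV}, after an integration by parts. Note that $S_{J^\op}=S_J$.

Writing $J=\sum J^{(1)}\otimes J^{(2)}$ we have $\int f_1\star f_2=\int f_1\chi f_2$, with $\chi=\sum(J^{(1)})^tJ^{(2)}$. Since $\Box$ is symmetric and commutes with $U$, only the symmetric part of $\chi$ enters the action. Define
\begin{equation}
\kappa=\tfrac12(\chi+\chi^t),\qquad N=\kappa^{-1/2}\in1+hU[[h]],\qquad N^t=N.
\end{equation}
The free equation is $\kappa(\Box+m^2)\varphi=0$, so the mass shell is undeformed, and the field $N^{-1}\varphi$ has the ordinary free action. For the Wick-Voros product $N=\e^{-h\theta|\vec k|^2/4}$ in momentum space, which is the normalization found in~\cite{GLV}. For twists with a cyclic integral the same square root appears in~\cite{CvT}.

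Let $J'=J^v$, and mark with a prime the quantities built from $J'$. The antipode axiom applied to \eqref{gauge} gives $\chi'=v^t\chi v$, and hence $\kappa'=v^t\kappa v$. Therefore the element
\begin{equation}
O=N^{-1}vN'\in\mathcal G\qquad\text{satisfies}\qquad O^tO=N'\kappa'N'=1. \label{O}
\end{equation}
The same holds for $J'=(J^\op)^v$, because $J^\op$ and $J$ have the same $\kappa$. Thus $O$ relates the two normalized fields and preserves the free action. On the asymptotic states it is a change of basis.

\section{Green's Functions}\label{se:green}

Let $\Sym$ denote the average over the $24$ permutations of the factors of $U^{\otimes4}$. The normalized field has the ordinary propagator, and its vertex is
\begin{equation}
-\ii g\int\dd^Dx\; m_0\,(\Sym\,J_{(4)})\,N^{\otimes4}. \label{vertex}
\end{equation}
To compare loop graphs without meeting divergences we write the propagator as $\int_0^\infty\dd\alpha\,K_\alpha$, with
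\begin{equation}
K_\alpha(x,x')\propto\alpha^{-D/2}\,\e^{-\ii(x-x')^2/4\alpha-\ii\alpha m^2},
\end{equation}
and keep the Schwinger parameters $\alpha>0$ of the lines fixed.

Let $\Gamma$ be a connected graph with $e\geq1$ external legs, and let $\mathcal A_\Gamma^J(f_1,\dots,f_e)$ be its amputated amplitude, with test functions on the legs. It is well defined at each order in $h$. Indeed, the integrals over the vertices with no external leg are Fresnel integrals of polynomials. Their quadratic form is the Minkowski metric times a weighted Laplacian of $\Gamma$ with Dirichlet conditions, so it is nondegenerate. The remaining integrals converge absolutely. In all of them total derivatives integrate to zero.

Let $J'=J^v$ with $v$ a gauge transformation. By \eqref{gauge} and \eqref{O},
\begin{equation}
J'_{(4)}N'^{\otimes4}=\Delta^{(4)}(v)^{-1}\,J_{(4)}N^{\otimes4}\,O^{\otimes4}. \label{vertexgauge}
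\end{equation}
The first factor on the right applies $v^{-1}$ to the whole integrand of the vertex. It is the identity plus a total derivative, and can be dropped. The last factor puts an $O$ on each end of every internal line and on each external leg.

As in~\cite{MvT}, we move operators along the lines. The invariance of $K_\alpha$ gives $(1\otimes X)K_\alpha=(X^t\otimes1)K_\alpha$ for $X\in U$, so that
\begin{equation}
(O\otimes O)K_\alpha=(OO^t\otimes1)K_\alpha=K_\alpha .
\end{equation}
Only the factors on the external legs survive, and
\begin{equation}
\mathcal A_\Gamma^{J'}=\mathcal A_\Gamma^J\circ O^{\otimes e}. \label{allgraphs}
\end{equation}
If $v$ is a real Poincar\'e transformation, then $O=v$ and \eqref{allgraphs} is a change of integration variables. It extends to complex translations because, at each order in $h$, both sides are entire in $y$. Finally $J^\op$ and $J$ have the same vertex \eqref{vertex}. We conclude:

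\result{(A)}{If $J$ and $J'$ are congruent, then \eqref{allgraphs} holds for every graph and all values of the Schwinger parameters, with $O$ given by \eqref{O}.}

The identity is inherited by any regularization performed on the integrals over the $\alpha$'s. For $J'=J^v$ the derivation also applies to each ordering of the vertices separately, and hence to the planar and nonplanar graphs one by one.

For the pair $J_M$, $J_V$ we have $N=1$ and $N'=v^{-1}$, so $O=1$. All the operators are then functions of the momenta, and the momentum space integrands agree at finite $h\theta$. One may also, as in~\cite{GLV}, remove from an ordered amplitude the twist of its external legs. The equality persists, since by the analogue of \eqref{vertexgauge} for $e$ legs, and momentum conservation, the normalized twist of the legs is the same in the two theories. This recovers the equality of~\cite{GLV}, in the all order form of~\cite{Varshovi1}.

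\section{Asymptotic States and Their Symmetries}\label{se:states}

Let $H$ be the hyperboloid $k^2=m^2$, $k^0>0$, with invariant measure $\dd\mu$, and let $E=C_c^\infty(H)$. A function $\psi\in E$ defines an incoming wave $\int\dd\mu\,\psi\,\e^{-\ii k\cdot x}$ and an outgoing wave $\int\dd\mu\,\psi\,\e^{\ii k\cdot x}$. This gives two actions of $U$ and $\mathcal G$ on $E$. Legs $1,2$ will be incoming and legs $3,4$ outgoing.

Up to the factor $-\ii g$, the commutative tree amplitude is the phase space integral
\begin{equation}
I(\psi_1,\dots,\psi_4)=(2\pi)^D\int\prod_{i=1}^4\dd\mu(k_i)\,\psi_i(k_i)\;\delta(P),\qquad P=k_1+k_2-k_3-k_4,
\end{equation}
which is finite for $D\geq3$ and Poincar\'e invariant. We call \emph{collision} a solution of $P=0$ in which the four momenta are not all equal. The collisions form a manifold on which the measure in $I$ is smooth and positive. The \emph{forward} collisions are $(k,q,k,q)$ with $k\neq q$.

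The generators are tangent to the mass shells, so their action commutes with putting the legs on shell. The tree amplitude of the deformed theory is therefore
\begin{equation}
T_J=W_J\circ N^{\otimes4},\qquad W_J=I\circ\Sym\,J_{(4)},
\end{equation}
and by \eqref{gauge} and the invariance of $I$
\begin{equation}
W_{J^v}=W_J\circ v^{\otimes4}\quad(v\in\mathcal G),\qquad W_{J^\op}=W_J. \label{Wcov}
\end{equation}

A \emph{one-particle operator} is a pair $w=(w_\inn,w_\out)$ of linear maps $E\to E$. No continuity, locality or relation between the two is assumed. We write $\widehat w$ for the sum of its actions on the four legs. A \emph{redefinition} of the states is a series $u=u_0+hu_1+\cdots$ of one-particle operators with $u_0$ invertible. It acts on amplitudes through
\begin{equation}
u^{\otimes4}=u_\inn\otimes u_\inn\otimes u_\out\otimes u_\out .
\end{equation}
A pair of scalars $(c,c')$ in $\C[[h]]$ with $(cc')^2=1$ does not change any such amplitude, and will be called a \emph{trivial} redefinition. Its infinitesimal version is the particle number $\nu=(1,-1)$.

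We now study the equation
\begin{equation}
I\circ Q=I\circ\widehat w, \label{master}
\end{equation}
where $Q\in U^{\otimes4}$ has degree at most $\ell$. It says that the correction $Q$ to the vertex can be absorbed in the states. Following the plan of~\cite{CM}, we first show that $w$ is a differential operator and then look at its leading term.

Take $p\neq q$ in $H$ and put $y=q-p$. The collisions with $k_1=q$ form a bundle of $(D-2)$-spheres over $H\setminus\{q\}$, which is a connected analytic manifold. On it each of $k_2,k_3,k_4$ takes all values in $H\setminus\{q\}$. Now $k\pm y\in H$ requires $y^2\pm2k\cdot y=0$, which defines a proper analytic subset of $H$. We can therefore choose the collision so that none of $k_2+y$, $k_3-y$, $k_4-y$ is in $H$.

Let $\psi_1$ be supported near $p$, and $\psi_2,\psi_3,\psi_4$ near $k_2,k_3,k_4$. For small supports, momentum conservation kills the left hand side of \eqref{master}. It also kills the three terms in which $w$ acts on legs $2,3,4$, because it would force that leg off shell. Hence $I(w_\inn\psi_1,\psi_2,\psi_3,\psi_4)=0$. The momenta $k_2,k_3,k_4$ determine the collision and $\psi_2,\psi_3,\psi_4$ are arbitrary, so $(w_\inn\psi_1)(q)=0$.

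By a partition of unity it follows that $w_\inn$ does not enlarge supports, and the same is true of $w_\out$. Peetre's theorem~\cite{Peetre} states that a linear map of $C_c^\infty(H)$ which does not enlarge supports is a differential operator with smooth coefficients, of finite order on each relatively compact set. We fix an open relatively compact ball $\Omega\subset H$ and work there.

Let $Y$ be a differential operator of order at most $j$ on $\Omega^4$ with $I\circ Y=0$, and let $x\in\R^D$. Apply $Y$ to $(x\cdot P)^j\Psi$, where $\Psi$ is a product of test functions supported near a collision. On $P=0$ the result is $j!\,\sigma_j(Y)\Psi$. Here $\sigma_j$ is the principal symbol, obtained by replacing the derivatives with the covector $\dd(x\cdot P)=(x,x,-x,-x)$. Since $\Psi$ is arbitrary,
\begin{equation}
\sigma_j(Y)(x;k_1,\dots,k_4)=0\qquad\text{on all collisions in }\Omega. \label{symboltest}
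\end{equation}
On $E$ the translations have order zero and the $M_{\mu\nu}$ have order one, so $Q$ has order at most $\ell$. A homogeneous generator $X$ of degree $j=0,1$, acting on leg $i$, has the symbol
\begin{equation}
(-\ii)^{j+1}X(x)\cdot p_i,\qquad (p_1,p_2,p_3,p_4)=(k_1,k_2,-k_3,-k_4). \label{gensymbol}
\end{equation}

We also need the classical description of collision invariants, which we derive in the local form required. Let $F$ be smooth on a connected open subset of $H$, and suppose that $F(k_1)+F(k_2)=F(k_3)+F(k_4)$ for the collisions close to forward ones. At fixed $k_1=k$ and $k_2=q$, the momentum $k_3$ moves on a sphere through $k$ with tangent space $k^\perp\cap q^\perp$. Differentiating along it, we find that $\dd F_k$ and $\dd F_q$ agree on $k^\perp\cap q^\perp$. This means that any two of the complex lines
\begin{equation}
\mathcal L_k=\{\beta\in\C^D:\ \beta|_{k^\perp}=\dd F_k\}
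\end{equation}
meet. Note that $\mathcal L_k$ has direction $k$. Let $\beta$ be the common point of $\mathcal L_{k}$ and $\mathcal L_{q}$. If $k'$ is not in the span of $k$ and $q$, the line $\mathcal L_{k'}$ meets their plane in at most one point, which must then be $\beta$. For $D\geq3$ such $k'$ are dense, and therefore
\begin{equation}
F(k)=\beta_0+\beta\cdot k \label{affine}
\end{equation}
with constant $\beta_0$ and $\beta$.

Let us return to \eqref{master}, and let $j$ be the order of $w$ on $\Omega$. Suppose that $j>\ell$, or that $Q=0$. Call $F_\inn(k)$ the symbol of $w_\inn$ at $x$, and $F_\out(k)$ that of $w_\out$ at $-x$. Then \eqref{symboltest} reads
\begin{equation}
F_\inn(k_1)+F_\inn(k_2)+F_\out(k_3)+F_\out(k_4)=0 .
\end{equation}
Forward collisions give $F_\out=-F_\inn$. By \eqref{affine} we then have $F_\inn=\beta_0(x)+\beta(x)\cdot k$, where $\beta_0$ and $\beta$ are homogeneous polynomials of degree $j$ in $x$.

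The symbol depends on $x$ only as a covector on $T_kH=k^\perp$, so it is unchanged under $x\to x+\tau k$. This gives
\begin{equation}
k^\mu\del_\mu\beta_0+k^\mu k^\nu\del_\mu\beta_\nu=0\qquad(k\in\Omega).
\end{equation}
A quadratic polynomial in $k$ which vanishes on $\Omega$ is a multiple of $k^2-m^2$. This one has no constant term and $m\neq0$, so it vanishes identically. Hence $\beta_0$ is constant and $\beta$ is a Killing vector.

It follows that $j\leq1$, and that the symbol of $w$ is that of an element of $\pp\oplus\C\nu$. Such elements annihilate $I$, so we can subtract one and lower the order of $w$. Repeating, we arrive at $j\leq\ell$ in general, and at $w=0$ if $Q=0$. In the second case the elements subtracted on overlapping balls coincide, because $\pp\oplus\C\nu$ acts faithfully on every open set. In the first case we apply \eqref{symboltest} to $Q-\widehat w$ on forward collisions. We have shown:

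\result{(B)}{The solutions of $I\circ\widehat w=0$ are the elements of $\pp\oplus\C\nu$. If \eqref{master} has a solution, then for each $x$ there is a smooth function $F$ on $\Omega$ such that $\sigma_\ell(Q)(x;k,q,k,q)=F(k)+F(q)$.}

The finite symmetries follow from the infinitesimal ones. Let $u$ be an invertible one-particle operator with $I\circ u^{\otimes4}=I$. By (B), conjugation by $u$ is an automorphism of $\pp\oplus\C\nu$. For $D\geq3$ the derived algebra of this Lie algebra is $\pp$, whose radical consists of the translations. Thus $u^{-1}\del_\mu u=\Lambda_\mu{}^\rho\del_\rho$ for some complex matrix $\Lambda$.

For $q\in\C^D$, the subspace $\sum_\mu(k_\mu-q_\mu)E$ equals $\{\psi:\psi(q)=0\}$ if $q\in H$, and equals $E$ otherwise. Hence $\Lambda$ maps $H$ onto $H$, and is a real orthochronous Lorentz matrix. After composing with a Lorentz transformation we may suppose that $u$ commutes with the translations. It then preserves all these subspaces, so it is the multiplication by two smooth nonvanishing functions $z_\inn$ and $z_\out$. They satisfy
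\begin{equation}
z_\inn(k_1)z_\inn(k_2)z_\out(k_3)z_\out(k_4)=1
\end{equation}
on collisions. The forward ones show that $z_\inn z_\out$ is a constant with square one. Since $H$ is simply connected, $\log z_\inn$ exists, and \eqref{affine} applies to it. We obtain $z_\inn=c\,\e^{\beta\cdot k}$ and $z_\out=c'\e^{-\beta\cdot k}$ with $(cc')^2=1$, and the exponentials are a translation. Therefore:

\result{(C)}{An invertible one-particle operator which preserves $I$ is a Poincar\'e transformation times a trivial redefinition.}

\section{Comparison of Two Twists}\label{se:compare}

In this section we calculate the first correction to the vertex caused by a change of the twist. Coefficients of $h^j$ are denoted by a single subscript $j$. For $w\in U$ and $G\in U\otimes U$ define
\begin{equation}
\cb w=w\otimes1+1\otimes w-\Delta w,\qquad \cb G=G_{12,3}+G_{1,2}-G_{1,23}-G_{2,3}.
\end{equation}
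We use two standard facts, see~\cite{Drinfeld90} or~\cite[Ch.~XVIII]{Kassel}. The first is that $\cb w=0$ only for $w\in\pp$, and that $\cb G=0$ if and only if $G=\rho+\cb w$ with $\rho\in\Lambda^2\pp$. The second is that symmetrization identifies $U$, as a coalgebra, with the symmetric algebra of $\pp$. Counting Lorentz generators there, we get a grading of $U$ which refines the degree and is preserved by $\cb$.

If $G=\rho+\cb w$ and $(\epsilon\otimes{\rm id})G=0$, then $\epsilon(w)=0$. In this case $1-h^jw$ is a gauge transformation. It subtracts $\cb w$ from the coefficient of $h^j$ of a twist, and leaves the lower coefficients unchanged.

With $J=1+A$, the cocycle condition \eqref{cocycle} becomes
\begin{equation}
\cb A+B(A,A)=0,\qquad B(A,C)=A_{12,3}C_{1,2}-A_{1,23}C_{2,3}. \label{MC}
\end{equation}
The lowest coefficient of $A$ is annihilated by $\cb$, and can be brought into $\Lambda^2\pp$ by a gauge transformation. If it becomes zero we go on to the next one. The product of these transformations converges as a formal series. Every twist is thus gauge equivalent to one in the \emph{normal form}
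\begin{equation}
J=1+h^ar+O(h^{a+1}),\qquad 0\neq r\in\Lambda^2\pp, \label{normal}
\end{equation}
or to $J=1$, in which case we set $a=\infty$.

Let $J$ be in normal form, and let $J'=1+A'$ agree with $J$ modulo $h^n$, with $n\geq1$. Put $b=\min(n,a)$, $G=A'-A$ and $C=A'+A$. Then $G=O(h^n)$ and $C=O(h^b)$, and \eqref{MC} gives
\begin{equation}
\cb G=-\tfrac12\big(B(G,C)+B(C,G)\big)=O(h^{n+b}). \label{dG}
\end{equation}
By successive gauge transformations of $J'$, all equal to $1$ modulo $h^n$, we can therefore arrange that
\begin{equation}
G_n,\dots,G_{n+b-1}\in\Lambda^2\pp. \label{align1}
\end{equation}
The leading coefficients $s=G_n$ and $t=C_b$ both belong to $\Lambda^2\pp$, and
\begin{equation}
t=\begin{cases}s& n<a,\\ 2r+s& n=a,\\ 2r& n>a.\end{cases} \label{tcases}
\end{equation}
Let $\ell$ be the sum of the degrees of $s$ and $t$, or $\ell=0$ if one of them vanishes. We write $\simeq$ for equality up to terms of degree less than $\ell$. For $\ell=0$ this is exact equality.

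Using $s_{12,3}=s_{1,3}+s_{2,3}$ and the similar identities, one finds
\begin{equation}
\cb(st)+B(s,t)+B(t,s)=[s_{2,3},t_{1,3}]+[t_{1,3},s_{1,2}]+[s_{2,3},t_{1,2}]+[t_{2,3},s_{1,2}]\simeq0 .
\end{equation}
The order $h^{n+b}$ of \eqref{dG} then says that $\cb(G_{n+b}-\frac12st)\simeq0$. Since $\cb$ preserves the grading, the part of $G_{n+b}-\frac12st$ of degree at least $\ell$ is annihilated by $\cb$. It is also annihilated by $\epsilon\otimes{\rm id}$. After one more gauge transformation, of order $h^{n+b}$, we have
\begin{equation}
G_{n+b}\simeq\tfrac12st+\rho,\qquad\rho\in\Lambda^2\pp. \label{align2}
\end{equation}
When \eqref{align1} and \eqref{align2} hold we say that $J'$ is \emph{aligned} with $J$ at order $n$.

We can now compare the vertices. Put $A^{[1]}=A_{123,4}$, $A^{[2]}=A_{12,3}$ and $A^{[3]}=A_{1,2}$, and let $L(A)$ be their sum. The maps $A\mapsto A^{[i]}$ are algebra homomorphisms which do not raise the degree, and $J_{(4)}=(1+A^{[1]})(1+A^{[2]})(1+A^{[3]})$. For $\rho\in\Lambda^2\pp$ we have
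\begin{equation}
L(\rho)=\sum_{i<j}\rho_{i,j},\qquad \Sym\,L(\rho)=0 .
\end{equation}
In $J'_{(4)}-J_{(4)}$ the linear terms give $L(G)$. After symmetrization they start at order $h^{n+b}$, with coefficient $\simeq\frac12\Sym\sum_is^{[i]}t^{[i]}$. The quadratic terms start at the same order, with coefficient $\simeq\frac12\sum_{i\neq j}s^{[i]}t^{[j]}$. The cubic ones are $O(h^{n+2b})$. Altogether
\begin{equation}
W_{J'}-W_J=h^{n+b}\,I\circ Q+O(h^{n+b+1}),\qquad Q\simeq\tfrac12\,\Sym\big(L(s)L(t)\big). \label{Wdiff}
\end{equation}

Suppose that $s$ and $t$ are both nonzero, and let us evaluate the symbol of $Q$ on a forward collision. The signed momenta in \eqref{gensymbol} are $k,q,-k,-q$. In $16$ of their $24$ orderings opposite momenta are cyclically adjacent, and $\sum_{i<j}\theta(p_i,p_j)=0$ for any antisymmetric $\theta$. In the other $8$ the sum is $\pm2\theta(k,q)$, with a sign which depends only on the ordering. Hence
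\begin{equation}
\sigma_\ell(Q)(x;k,q,k,q)=\tfrac23(-\ii)^\ell\;\theta_{\bar s}(x)(k,q)\;\theta_{\bar t}(x)(k,q). \label{forward}
\end{equation}
As a check, the same counting gives $\frac13\big(2+\cos(h\theta^{\mu\nu}k_\mu q_\nu)\big)$ for the exact forward factor of the Moyal product. Its term of order $h^2$ is \eqref{forward} with $s=t=\frac\ii2\theta^{\mu\nu}\del_\mu\otimes\del_\nu$.

If \eqref{master} had a solution for this $Q$, by (B) the expression \eqref{forward} would equal $F(k)+F(q)$. It vanishes as $q\to k$, so $F=0$. The product $\theta_{\bar s}\theta_{\bar t}$ would then vanish on $\R^D\times\Omega\times\Omega$, and by analyticity one of the two factors would vanish there identically. Since $\Omega$ spans $\R^D$, this contradicts \eqref{injective}. We conclude:

\result{(D)}{Let $J'$ be aligned with $J$ at order $n$. If the term $I\circ Q$ in \eqref{Wdiff} equals $I\circ\widehat w$ for some one-particle operator $w$, then $s=0$ or $t=0$.}

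\section{The S-matrix}\label{se:smatrix}

Suppose that the tree amplitudes of two theories differ only by a redefinition of the states. The normalizations $N$ and $N'$ are themselves redefinitions, so we can write the hypothesis as
\begin{equation}
W_{J'}=W_J\circ u^{\otimes4}. \label{hyp}
\end{equation}
By \eqref{Wcov} we may absorb in $u$ the gauge transformation which brings $J$ to normal form, and from now on $J$ is fixed. Equation \eqref{hyp} is preserved by the moves
\begin{equation}
(J',u)\to(J'^v,uv),\qquad (J',u)\to(J'^{\,\op},u),\qquad (J',u)\to(J',uc), \label{moves}
\end{equation}
with $v\in\mathcal G$ and $c$ trivial. We will use them to reach $J'=J$ and $u=1$.

At order $h^0$, \eqref{hyp} says that $u_0$ preserves $I$. By (C) we can arrange that $u_0=1$. This is the case $n=1$ of the condition
\begin{equation}
J'\equiv J,\qquad u\equiv1\qquad\pmod{h^n}. \label{stage}
\end{equation}
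Assume \eqref{stage} for some $n$, and align $J'$ with $J$ at order $n$. The gauge transformations involved are $1$ modulo $h^n$, so \eqref{stage} still holds.

Suppose next that $u=1+h^jw+O(h^{j+1})$ with $n\leq j<n+b$. By \eqref{Wdiff}, the order $h^j$ of \eqref{hyp} is $I\circ\widehat w=0$. According to (B), $w=X+c\nu$ with $X\in\pp$ and $c\in\C$. We remove this term with $v=\e^{-h^jX}$ and with the trivial redefinition $\e^{-h^jc\nu}$.

It is essential that this does not spoil the alignment. Since $\Delta(v)=v\otimes v$ and $J'=1+O(h^b)$,
\begin{equation}
J'^v=J'-h^{j+b}\,[J'_b,\Delta X]+O(h^{j+b+1}).
\end{equation}
Here $j+b\geq n+b$, and the commutator lies in $\Lambda^2\pp$ because $J'_b$ does. So $s$, $t$ and \eqref{align1} are untouched, while in \eqref{align2} at most $\rho$ changes.

After at most $b$ such steps we have $u=1+h^{n+b}w+O(h^{n+b+1})$. The order $h^{n+b}$ of \eqref{hyp} is now $I\circ Q=I\circ\widehat w$, and (D) gives $s=0$ or $t=0$. If $s=0$, then \eqref{stage} holds with $n+1$ in place of $n$. If $s\neq0$ and $t=0$, then \eqref{tcases} forces $n=a$ and $J'_a=-r$. Replacing $J'$ with $J'^{\,\op}$, we again obtain \eqref{stage} for $n+1$.

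The reversal is used at most once, at $n=a$. All the other moves made in going from $n$ to $n+1$ are finite in number and equal to $1$ modulo $h^n$, so their product over all $n$ converges as a formal series. In the limit $J'=J$ and $u=1$. Undoing the moves, we find that the original twists satisfy \eqref{congruent} for some $v\in\mathcal G$, and that the original $u$ in \eqref{hyp} is $v$ times a trivial redefinition. Restoring $N$ and $N'$ turns $v$ into the $O$ of \eqref{O}.

This proves that (iii) implies (i) in the statement below. That (i) implies (ii) is (A), and (iii) follows from (ii) by putting the graph with one vertex on shell.

\result{Theorem.}{Let $D\geq3$ and $m>0$, and let $J$ and $J'$ be any two twists of the Poincar\'e algebra. The following are equivalent.
\begin{enumerate}
\item[(i)] $J'=J^v$ or $J'=(J^\op)^v$ for some $v\in\mathcal G$.
\item[(ii)] There is $O\in\mathcal G$, with $O^tO=1$, such that $\mathcal A^{J'}_\Gamma=\mathcal A^J_\Gamma\circ O^{\otimes e}$ for all graphs, with any number of loops and legs, and for all Schwinger parameters.
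\item[(iii)] There is a redefinition $u$ of the one-particle states such that the on shell tree amplitudes satisfy $T_{J'}=T_J\circ u^{\otimes4}$.
\end{enumerate}
Moreover every $u$ as in (iii) is, up to a trivial redefinition, of the form $N^{-1}vN'$ with $v$ as in (i).}

Let us draw some consequences. Taking $J=1$, we see that \emph{a twisted theory has the commutative S-matrix, in some basis, only if its twist is gauge equivalent to $1$.} This extends to all twists the inequality found in~\cite{GLV}, and it holds already at tree level.

For nontrivial twists it is useful to consider $\mathcal R=J^{-1}J^\op$. Under \eqref{gauge} it transforms as
\begin{equation}
\mathcal R\to(v\otimes v)^{-1}\mathcal R\,(v\otimes v), \label{Rgauge}
\end{equation}
and in normal form $\mathcal R=1-2h^ar+O(h^{a+1})$. Thus $a$ and $r$ are gauge invariant. Theories with equivalent amplitudes have the same $a$, and the same $r$ up to a Poincar\'e transformation and a sign.

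As an example take the angular twists~\cite{angular,MvT} in $D=4$, with $r$ proportional to $\del_0\wedge M_{12}$ and to $\del_3\wedge M_{12}$. The exchange of $x^0$ and $x^3$ is an isomorphism of the two algebras. No Poincar\'e transformation maps $\del_0$ to a multiple of $\del_3$, so the S-matrices are inequivalent.

Even products which are equivalent in the strict sense of deformation theory can be told apart. Write $J_M=\e^{hr}$ and let $J'=\e^{(h+h^2)r}$. The formal dilation of $x^1$ by $1+h$ intertwines the two products. Suppose that the twists were congruent. The Poincar\'e transformation and the reversal would together fix $r$, and hence $J_M$, so that $J'=J_M^v$ with $v$ a gauge transformation. The order $h$ of this equation gives $v_1\in\pp$, and the order $h^2$ of \eqref{Rgauge} gives $[r,\Delta v_1]=r$. This is impossible, because $\pp$ preserves $\theta^{\mu\nu}\theta_{\mu\nu}\neq0$. The agreement between Moyal and Wick-Voros is therefore due to the gauge equivalence of their twists, and the equivalence of their algebras would not have been enough.

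Finally, the last part of the theorem constrains the conservation laws. Let $J$ be as in \eqref{normal}, and let $w=w_0+hw_1+\cdots$ be an additive conserved charge, $T_J\circ\widehat w=0$. The redefinition $\e^{hw}$ preserves $T_J$ and is $1$ at $h=0$. Up to a trivial factor it is therefore $N^{-1}vN$, with $v$ a gauge transformation. The reversal is excluded since $r\neq-r$, so $J^v=J$. The order $h$ of this equation and the order $h^{a+1}$ of \eqref{Rgauge} give
\begin{equation}
w_0\in X+\C\nu,\qquad X=v_1\in\pp,\qquad[r,\Delta X]=0 .
\end{equation}
So all $D$ momenta can have additive conserved deformations only if $\theta_r$ is constant. Since for $D\geq3$ there is no nonzero Poincar\'e invariant bivector field, \emph{no redefinition of the one-particle states makes the amplitude of a nontrivial twist Poincar\'e invariant in the ordinary sense.} The twisted Poincar\'e symmetry is not additive, and is not in conflict with this statement.

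\section{Conclusions}

The Moyal and Wick-Voros theories have different actions and the same S-matrix. We have found all the pairs of Poincar\'e twists for which this happens: they are the congruent pairs. Everything else in a twist, including corrections of arbitrarily high order in $h$, leaves a trace in the two-particle tree amplitude which no choice of one-particle states can remove. In particular, agreement of that amplitude forces agreement at every loop order.

These are statements about formal series in $h$. At loop level they concern the graphs at fixed Schwinger parameters, and we have not addressed the existence of a renormalized S-matrix, which is obstructed by ultraviolet/infrared mixing~\cite{MvRS}. The assumptions $D\geq3$ and $m>0$ were used in an essential way to determine the symmetries of the commutative amplitude. For massless fields in four dimensions these include the conformal algebra, and it would be natural to look for the corresponding classification of the conformal twists of~\cite{BM}.

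\end{document}
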